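\documentclass[11pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{cov}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\N}{\mathcal N}
\newcommand{\proofblock}[1]{\par\medskip\noindent\textit{#1}\ }

\title{Dimension-Free Signal-to-Noise Ratio Inference\\ for Multivariate Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct confidence intervals for the fraction of response variance explained by a multivariate linear model, with no restriction on the number of responses. For fixed coefficients and known predictor covariance, a single moment condition yields a pivot that is asymptotically normal uniformly over all dimensions, all covariance structures and all explained fractions in $[0,1]$. The resulting interval attains the minimax rate. For Gaussian random effects, we give an interval that remains valid when each observation has its own noise covariance, and an asymptotically exact one when these covariances are proportional. With two or more responses and general heterogeneity, we show that no estimator of the sampling variance is consistent.
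\end{abstract}

\section{Introduction}

How many responses can be pooled into one measure of explained variation before its standard error breaks down? In imaging and molecular studies, the number $q$ of responses can exceed the number $n$ of observations. Neither the $p\times q$ coefficient matrix nor the response covariance is then estimable. The explained fraction $r^2$, the total signal variance divided by the total variance, is a single number, and one may still hope for a confidence interval.

For one response and known predictor covariance, \citet{dicker} proved asymptotic normality of moment estimators, \citet{janson} gave confidence intervals, and \citet{verzelen} found minimax rates. U-statistic estimators and non-Gaussian designs are treated by \citet{kong}, \citet{chen22} and \citet{clm}. In genetics, the corresponding methods go back to \citet{he}; see \citet{hu22} for unequal noise variances and \citet{wanglin} for a recent single-response development. \citet{ge} introduced the trace-based estimator for several traits.

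The closest work is \citet{hll}, who prove studentized normal limits in three multivariate settings. They assume Gaussian noise, $p=O(n)$, and $r^2$ bounded away from zero and one. With signal and noise covariances $\Sigma_b,\Sigma_e$ of trace proportional to $q$, they also require
\begin{equation}\label{old}
q\,(1\vee\|\Sigma_b\|\vee\|\Sigma_e\|)/n\to0,
\end{equation}
or a stronger condition. They leave open the endpoints, non-Gaussian data, and feasible inference when the noise covariances are not proportional.

For fixed coefficients, we remove all restrictions on $p$, $q$, $\Sigma_b$, $\Sigma_e$ and $r^2$, and replace Gaussianity by a moment inequality. Theorem~\ref{t1} gives a Berry--Esseen bound and a necessary and sufficient condition for normality of the estimator. Theorem~\ref{t2} gives inference that is valid whether or not this condition holds. Theorem~\ref{t3} shows that the length of the interval is rate optimal.

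For random coefficients, Theorems~\ref{t4} and~\ref{t5} remove the restriction on $q$ and allow a different noise covariance for each observation. The interval is exact if these covariances have equal traces, and a variant is exact if they are proportional. In general it is conservative. Theorem~\ref{t6} shows that this is unavoidable for intervals based on an estimated variance.

Several ingredients are borrowed. The martingale treatment of U-statistics follows \citet{hall} and \citet{chenqin}. Non-null normal limits for related cross-covariance functionals were proved by \citet{yata} and, for bounded spectra and $\min(n,p,q)\to\infty$, by \citet{hanshen}. \citet{leminh} links normality to consistent variance estimation for U-statistics of exchangeable arrays. We use the U-centring of \citet{sr}, and estimate an eigenvalue from a kernel matrix as in \citet{kg}. Regularizing a degenerate statistic to obtain a uniform normal limit is an idea of \citet{sw}, and enlarging the standard error for a similar purpose appears in \citet{vw}.

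\subsection{Organization of the paper}

Section~2 treats fixed coefficients. Sections~3 and~4 treat random coefficients, with fixed and random predictors respectively. Section~5 describes what is not settled. All proofs are in the Supplementary Material.

\section{Fixed-effects inference}

\subsection{Model and estimation}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. All dimensions and parameters may depend on $n$. Constants $c,C$, including those implicit in $\lesssim$ and $\asymp$, depend only on the constants in the assumptions. We write $\Phi$ for the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$.

Let $(x_i,y_i)$, $i\le n$, be independent copies of a centred vector $(x,y)\in\mathbb R^p\times\mathbb R^q$, with $n\ge4$. The covariance of $x$ is known and nonsingular, so after whitening it is $I_p$. Put $B=\E(xy^\top)$ and $e=y-B^\top x$, and define
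\[
\Sigma_b=B^\top B,\quad \Sigma_e=\Cov(e),\quad \Gamma=\Sigma_b+\Sigma_e,\quad
\theta=\tr\Sigma_b,\quad \tau=\tr\Gamma,\quad r^2=\theta/\tau .
\]
The noise $e$ need not be independent of $x$. The only distributional assumption is
\begin{equation}\label{hyp}
\E f^4\le K(\E f^2)^2\quad\text{for every polynomial $f(x,y)$ of degree at most two.}
\end{equation}
Every Gaussian law satisfies \eqref{hyp} with $K=81$. With another constant, so does every polynomial image of bounded degree of a Gaussian vector, which allows nonlinear regression and heteroscedastic noise. So does every linear image of independent variables that each satisfy \eqref{hyp} (Lemma~\ref{l1}). Any fixed law on the line with eight moments, such as that of a genotype count, satisfies \eqref{hyp} for some $K$.

With $h_{ij}=(x_i^\top x_j)(y_i^\top y_j)$, the estimators are
\[
\hat\theta=\frac1{n(n-1)}\sum_{i\ne j}h_{ij},\qquad
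\hat\tau=\frac1n\sum_i|y_i|^2,\qquad \hat r^2=\hat\theta/\hat\tau .
\]
Let $w=\operatorname{vec}(xy^\top)$, $\Lambda=\Cov(w)$, $\lambda=\|\Lambda\|$ and $m=\tr\Lambda^2$. Let $\ell$ be $2x^\top By-r^2|y|^2$ minus its mean, and put $b=2/\{n(n-1)\}$. The variance of $\hat\theta-r^2\hat\tau$ is $v$, where
\[
v=\frac{\Var(\ell)}n+bm,\qquad s=\frac{\sqrt v}{\tau},\qquad \delta=\frac{\lambda}{n\sqrt v}\in[0,1].
\]
Let $\mathcal P_K$ be the set of all the laws above, \emph{in all dimensions $p$ and $q$}, that satisfy \eqref{hyp} and have $\tau>0$ and $v>0$. For Gaussian data,
\begin{equation}\label{gauss}
\begin{aligned}
\Var(\ell)&=2(2-r^2)^2\tr\Sigma_b^2+4(1-r^2)^2\tr(\Sigma_b\Sigma_e)+2r^4\tr\Sigma_e^2,\\
m&=p\tr\Gamma^2+2\tr(\Gamma\Sigma_b)+\theta^2 ,
\end{aligned}
\end{equation}
so $\mathcal P_{81}$ contains every Gaussian model with $\tau>0$.

\subsection{Standard errors and confidence intervals}

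No covariance matrix is estimated. Instead, we fit an additive model to the array $(h_{ij})_{i\ne j}$:
\[
\hat\phi_i=\frac1{n-2}\sum_{j\ne i}(h_{ij}-\hat\theta),\qquad
\tilde h_{ij}=h_{ij}-\hat\theta-\hat\phi_i-\hat\phi_j,\qquad \tilde h_{ii}=0 .
\]
Set $\hat\ell_i=2\hat\phi_i-\hat r^2(|y_i|^2-\hat\tau)$ and
\[
\hat m=\frac{\|\tilde h\|_F^2}{n(n-3)},\qquad
\hat v=\max\Big\{\frac1{n^2}\sum_i\hat\ell_i^2-b\hat m,\ b\hat m\Big\},\qquad
\hat s=\frac{\sqrt{\hat v}}{\hat\tau}.
\]
Throughout, ratios with zero denominator are set to zero.

\begin{theorem}[Normal approximation in every dimension]\label{t1}
The following hold for laws in $\mathcal P_K$.
\begin{enumerate}[(i)]
\item For every $n\ge4$,
\[
\sup_t\Big|\PP\Big(\frac{\hat r^2-r^2}{\hat s}\le t\Big)-\Phi(t)\Big|\le C\big(n^{-1}+\delta^2\big)^{1/5}.
\]
If $\delta\to0$, then also $\hat s/s\to_P1$.
\item Along any sequence, $(\hat r^2-r^2)/s\Longrightarrow\N(0,1)$ if and only if $\delta\to0$.
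\item If $(x,y)$ is a linear image of independent variables that each satisfy \eqref{hyp}, then $\delta^2\lesssim1/p$. If $(x,y)$ is Gaussian, then
\[
\delta^{-2}\asymp\frac{n\tr(\Sigma_b\Gamma)+(p+nr^4)\tr\Gamma^2}{\|\Gamma\|^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the Gaussian model with $r^2\ge c$, the error in (i) is at most $Cn^{-1/5}$ for \emph{all} $p$, $q$, $B$ and $\Sigma_e$. Thus \eqref{old} and $p=O(n)$ can be dropped from Theorem~1 of \citet{hll}, once the estimator and standard error are modified. Under their conditions, $ns^2$ is asymptotically equivalent to their variance, so nothing is lost. If $p\to\infty$, the whole range $0\le r^2\le1$ is covered.

Their estimator uses $\sum_{i\ne j}h_{ij}+\sum_i(|x_i|^2-p)|y_i|^2$. At $B=0$ and $\Sigma_e=I_q$, these two sums are uncorrelated, with variances $2n(n-1)pq$ and $2npq(q+2)$. Omitting the second therefore improves the rate when $q\gg n$.
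\end{remark}

By part (ii), some modification is needed to cover all of $\mathcal P_K$. Fix $\omega_n\to\infty$ with $\omega_n=o(n^{1/6})$, and put
\[
\hat\lambda=\frac{\|\tilde h\|}n,\qquad \hat\varepsilon=\frac{\omega_n\hat\lambda}{n\hat\tau},\qquad
\hat s_*^2=\hat s^2+\hat\varepsilon^2,\qquad
\mathcal I_n=[\hat r^2-z\hat s_*,\ \hat r^2+z\hat s_*].
\]

\begin{theorem}[Inference on the whole parameter space]\label{t2}
Let $U\sim\N(0,1)$ be independent of the data. Then
\[
\sup_{P\in\mathcal P_K}\sup_t\Big|\PP\Big(\frac{\hat r^2+\hat\varepsilon U-r^2}{\hat s_*}\le t\Big)-\Phi(t)\Big|\longrightarrow0 .
\]
The non-randomized interval satisfies $\liminf_n\inf_{P\in\mathcal P_K}\PP(r^2\in\mathcal I_n)\ge1-\alpha$. Along any sequence with $\omega_n\delta\to0$, its coverage tends to $1-\alpha$ and $\hat s_*/s\to_P1$.
\end{theorem}

Shifting $\mathcal I_n$ by $\hat\varepsilon U$ thus gives asymptotically exact coverage uniformly over $\mathcal P_K$, with no relation between $n$, $p$ and $q$.

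\subsection{Optimal length}

The difficulty of the problem is governed by the effective number of responses, $(\tr\Gamma)^2/\tr\Gamma^2$. Given $p$, $q$ and $1\le k\le(q+1)/2$, let $\mathcal G_n$ be the set of Gaussian models in which this number is at least $k$, and put
\[
\epsilon_n=\min\Big\{1,\ \frac1{\sqrt{nk}}+\frac1n\sqrt{\frac pk}\Big\}.
\]

\begin{theorem}[Minimax rate]\label{t3}
Uniformly over $\mathcal G_n$, the length of $\mathcal I_n\cap[0,1]$ and the error of $\hat r^2$ truncated to $[0,1]$ are $O_P(\epsilon_n)$. Conversely, for each $\alpha<1/2$ there is $c>0$ such that every interval $\mathcal J_n$ with $\liminf_n\inf_{\mathcal G_n}\PP(r^2\in\mathcal J_n)\ge1-\alpha$ satisfies
\[
\liminf_n\sup_{\mathcal G_n}\PP\{\operatorname{length}(\mathcal J_n)\ge c\epsilon_n\}\ge c .
\]
In particular, no estimator has error $o_P(\epsilon_n)$ uniformly over $\mathcal G_n$.
\end{theorem}

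\begin{remark}
The procedure does not use $k$. Uniformly consistent estimation is possible exactly when $p=o(n^2k)$. For $k=1$, the rate is the known single-response rate for dense coefficients \citep{verzelen}.
\end{remark}

\section{Fixed-design random-effects inference}

\subsection{Model and estimation}

Now let $Y=XB+E$ with $X$ fixed. The rows of $B$ are $\N(0,\Sigma_\beta/p)$, the $i$th row of $E$ is $\N(0,\Sigma_i)$, and all these rows are independent. Put
\[
\Sigma_b=\frac{\|X\|_F^2}{np}\Sigma_\beta,\quad \bar\Sigma=\frac1n\sum_i\Sigma_i,\quad
\theta=\tr\Sigma_b,\quad\tau=\theta+\tr\bar\Sigma,\quad r^2=\theta/\tau .
\]
Let $H=nXX^\top/\|X\|_F^2$, $t_i=H_{ii}$, $J=H-\diag(t_i)$ and $D=\|J\|_F^2$. We assume
\begin{equation}\label{design}
D>0,\qquad \|H\|\le C,\qquad n\|J\|^2\le CD .
\end{equation}
With $G=YY^\top$, we use the Haseman--Elston estimator
\[
\hat\theta=\tr(JG)/D,\qquad\hat\tau=\tr(G)/n,\qquad\hat r^2=\hat\theta/\hat\tau .
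\]
Both $\hat\theta$ and $\hat\tau$ are unbiased, whatever the $\Sigma_i$. Write $A_\rho=J/D-\rho I_n/n$, $V(\rho)=\Var\{\tr(A_\rho G)\}$ and $V=V(r^2)$.

\subsection{Standard errors and confidence intervals}

Let $R_{ij}=G_{ij}-\hat\theta H_{ij}$ for $i\ne j$ and $R_{ii}=0$. Put $\hat\beta=\tr(JRJR)/D^2$ and $\hat\gamma_i=(RJR)_{ii}/D$. Let $\tilde r^2$ be $\hat r^2$ truncated to $[0,1]$, and $\tilde A=A_{\tilde r^2}$. Given an estimate $\hat\Psi$ of $\Psi=\sum_i\Var(|y_i|^2)$, we estimate $V$ by
\begin{equation}\label{vhat}
2\hat\beta\tr\{(\tilde AJ)^2\}+4\sum_i(\tilde AJ\tilde A)_{ii}\hat\gamma_i
+\frac2{D^2}\sum_{i\ne j}J_{ij}^2(R_{ij}^2-J_{ij}^2\hat\beta)+\frac{\tilde r^4\hat\Psi}{n^2}.
\end{equation}
Let $\hat V_+$ and $\hat V_{\rm sc}$ be the values of \eqref{vhat} at
\begin{align*}
\hat\Psi_+&=\sum_i\{G_{ii}-\hat\tau-\hat\theta(t_i-1)\}^2,\\
\hat\Psi_{\rm sc}&=\hat\Pi+\frac{\hat f}{\hat f+(\hat\tau-\hat\theta)^2}\Big\{\sum_i(G_{ii}-\hat\theta t_i)^2-\hat\Pi\Big\},
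\end{align*}
where $\hat\Pi=2\sum_i(2t_i\hat\gamma_i-t_i^2\hat\beta)$ and $\hat f=2\max\{\tr(A_1RA_1R),0\}$. The second choice adapts the fourth-moment correction of \citet{hll}.

\begin{theorem}[Conditional random-effects inference]\label{t4}
Put $F=\tr\Sigma_b^2+\max_i\tr\Sigma_i^2$. Assume \eqref{design}, $V>0$, $F=o(\sqrt nDV)$ and $\max_i\tr\Sigma_i=o(n\tau)$. Then, for arbitrary $q$:
\begin{enumerate}[(i)]
\item $\hat\tau/\tau\to_P1$ and $\hat\tau(\hat r^2-r^2)/\sqrt V\Longrightarrow\N(0,1)$.
\item $\hat V_+/V_+\to_P1$, where $V_+=V+r^4n^{-2}\sum_i(\tr\Sigma_i-\tr\bar\Sigma)^2$.
\item If $\Sigma_i=\nu_i\bar\Sigma$ with $\max_i\nu_i\le C$, and $F=O(DV)$, then $\hat V_{\rm sc}/V\to_P1$.
\end{enumerate}
\end{theorem}

Hence $\hat r^2\pm z\hat V_+^{1/2}/\hat\tau$ has asymptotic coverage at least $1-\alpha$, and exactly $1-\alpha$ if the $\Sigma_i$ have equal traces. Under (iii), the interval based on $\hat V_{\rm sc}$ is asymptotically exact.

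\begin{remark}
Theorem~2 of \citet{hll} assumes $\Sigma_i=\Sigma_e$, $\|H\|\le C$ and $\|H-I_n\|_F^2\ge cn$. Rotating the rows preserves that model, and a rotation can be chosen to make every $t_i$ equal to one. Then $\hat r^2$ is their estimator, $D\ge cn$, and \eqref{design} holds. For $A=A_{r^2}$, we have $\|A\|_F^2\ge1/D$ and $\tr\{(AH)^2\}\ge\{\tr(AH)\}^2/n=(1-r^2)^2/n$. By \eqref{vform} below, $DV\gtrsim(1-r^2)^2F$. Theorem~\ref{t4} therefore gives exact intervals in their setting for $0\le r^2\le1-c$, with no condition on $p$, $q$ or the response covariances.
\end{remark}

\section{Random-design random-effects inference}

\subsection{Model, target and confidence intervals}

Let $X=Z\Sigma^{1/2}$ be independent of $(B,E)$, where the entries of $Z$ are i.i.d., standardized and uniformly sub-Gaussian. Assume $\|\Sigma\|\le C\tr(\Sigma)/p$ and $p\ge cn$. The target is now
\[
r_0^2=\frac{\tr\Sigma_{b0}}{\tr\Gamma_0},\qquad \Sigma_{b0}=\frac{\tr\Sigma}p\Sigma_\beta,\qquad\Gamma_0=\Sigma_{b0}+\bar\Sigma .
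\]
The symbols of Section~3 keep their meaning conditionally on $X$. When $q$ is large, the difference between $r^2$ and $r_0^2$ is not negligible, so we define
\[
\hat s_\circ^2=\frac{\hat V_\circ}{\hat\tau^2}+\frac{\tilde r^4(1-\tilde r^2)^2}{n^2}\sum_i(t_i-1)^2,\qquad\circ\in\{+,{\rm sc}\}.
\]

\begin{theorem}[Feasible inference under heterogeneity]\label{t5}
Suppose that the entries of $Z$ satisfy \eqref{hyp}, as they do if their law is fixed, or else that $q=o(n)$. Let $r_0^2\in[0,1]$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\max_i\tr\Sigma_i^2=o(\sqrt n\tr\Gamma_0^2)$ and $\max_i\tr\Sigma_i=o(n\tr\Gamma_0)$, then $\hat r^2\pm z\hat s_+$ covers $r_0^2$ with probability at least $1-\alpha-o(1)$. If the $\Sigma_i$ also have equal traces, then $(\hat r^2-r_0^2)/\hat s_+\Longrightarrow\N(0,1)$.
\item If $\Sigma_i=\nu_i\bar\Sigma$ with $\max_i\nu_i\le C$, then $(\hat r^2-r_0^2)/\hat s_{\rm sc}\Longrightarrow\N(0,1)$.
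\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of Theorem~3 of \citet{hll}, an oracle result, imply those of part (i). Part (ii) removes the growth conditions and the restriction on $r_0^2$ from their Theorem~4.
\end{remark}

\subsection{General heterogeneity: an impossibility result}

\begin{theorem}[No consistent variance estimator]\label{t6}
Let $p\asymp n$, $\Sigma_{b0}=I_q$ and $q=q_n\ge2$. Let $\mathcal S$ be the set of sequences of models with $I_q\preceq\Sigma_i\preceq2I_q$ for all $i$. Suppose that a statistic $\tilde V$ satisfies $\tilde V\ge\{1-o_P(1)\}V$ along every sequence in $\mathcal S$. Then there is a sequence in $\mathcal S$, with every $\Sigma_i$ a multiple of $I_q$, along which
\[
\tilde V\ge\{1-o_P(1)\}V_+\qquad\text{and}\qquad\PP\{V_+\ge(1+c)V\}\to1 .
\]
In particular, no statistic satisfies $\tilde V/V\to_P1$ throughout $\mathcal S$.
\end{theorem}

\begin{remark}
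The oracle variance under general heterogeneity therefore cannot be estimated from any number of moments, even for $q=2$ and bounded spectra. On the sequence in the theorem, $\hat V_+$ is asymptotically the smallest valid variance estimate. The condition $q\ge2$ cannot be dropped, since for $q=1$ the noise covariances are always proportional.
\end{remark}

\section{Discussion}

The restriction \eqref{old} comes from squaring estimated covariance matrices. The variance depends only on a few traces, and these can be estimated from inner products between distinct observations for any $q$.

Some limitations remain. Section~2 needs the predictor covariance; without it, consistent estimation can be impossible even for one response \citep{verzelen}. Sections~3 and~4 keep Gaussian coefficients and noise. Theorem~\ref{t3} concerns rates and not efficiency constants, and we do not claim that the exponent $1/5$ is sharp. When $\omega_n\delta$ does not vanish, exact coverage in Theorem~\ref{t2} uses randomization. We have not studied finite-sample performance numerically.

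\clearpage
\begin{center}{\Large\bfseries Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent Section~S1 collects standard tools. Sections~S2--S4 prove the results of Sections~2--4, in that order.

\section{Preliminaries}

\proofblock{Martingales.}
For martingale differences $\Delta_j$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{burk}
\Big\|\sum\Delta_j\Big\|_{L^4}^2\le C\sum\|\Delta_j\|_{L^4}^2 .
\end{equation}
If $c_j$ are the conditional variances and $v=\sum\E c_j$, then by \citet{hb},
\begin{equation}\label{hb}
\sup_t\Big|\PP\Big(\sum\Delta_j\le t\sqrt v\Big)-\Phi(t)\Big|
\le C\Big[v^{-2}\Big\{\sum\E\Delta_j^4+\Var\Big(\sum c_j\Big)\Big\}\Big]^{1/5}.
\end{equation}

\proofblock{Gaussian and sub-Gaussian tools.}
A polynomial of degree $d$ in a Gaussian vector satisfies $\E f^4\le9^d(\E f^2)^2$ \citep[Theorem~5.10]{gh}. Hence, if $f$ and $g$ are sums of squares of polynomials of degree at most two in a Gaussian vector,
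\begin{equation}\label{sos}
\E(fg)\le81\,\E f\,\E g .
\end{equation}
For a Gaussian vector with covariance $\Omega$, the Poincar\'e inequality reads $\Var f\le\E(\nabla f^\top\Omega\nabla f)$. For standard Gaussian $\zeta$ and symmetric $M$, Lyapunov's theorem shows that $\zeta^\top M\zeta$ is asymptotically normal if $\|M\|/\|M\|_F\to0$. If $\zeta$ has independent, centred, uniformly sub-Gaussian coordinates, then \citep{rv}
\begin{equation}\label{hw}
\PP\{|\zeta^\top M\zeta-\E\zeta^\top M\zeta|>t\}\le2\exp\{-c\min(t^2/\|M\|_F^2,\,t/\|M\|)\}.
\end{equation}

\begin{lemma}[Consequences of the moment condition]\label{l1}
(a) A linear image of independent variables that each satisfy \eqref{hyp} satisfies \eqref{hyp}, with a constant depending only on $K$.

(b) Assume \eqref{hyp}, and let $\xi_i=w_i-\E w$ and $g_{ij}=\xi_i^\top\xi_j$. Then, for $M\succeq0$,
\[
\E(\xi_1^\top M\xi_1)^2\le K\{\tr(M\Lambda)\}^2,\qquad \E g_{12}^4\le K^2m^2,\qquad \E|y|^8\le K^3\tau^4 .
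\]
\end{lemma}

\begin{proof}
(a) A quadratic polynomial in independent standardized variables $\zeta_j$ has the orthogonal decomposition $\E f+\sum_jf_j(\zeta_j)+\sum_j\zeta_j\sum_{i<j}a_{ij}\zeta_i$, with centred quadratics $f_j$. Apply \eqref{burk} to the first sum, and twice to the second.

(b) Write $\xi_1^\top M\xi_1$ as a sum of squares of linear forms in $\xi_1$ and apply Cauchy--Schwarz to each product. This gives the first bound. Conditioning on $\xi_1$ gives $\E g_{12}^4\le K\E(\xi_1^\top\Lambda\xi_1)^2\le K^2m^2$. Finally, H\"older's inequality gives $\E|y|^4\le\tau^{2/3}(\E|y|^8)^{1/3}$, and $\E|y|^8\le K(\E|y|^4)^2$.
\end{proof}

\section{Proofs of Theorems~\ref{t1}--\ref{t3}}

Put $\phi_i=(\E w)^\top\xi_i$ and $\sigma_\ell^2=\Var(\ell)$. Then $h_{ij}=\theta+\phi_i+\phi_j+g_{ij}$ and $\ell_i=2\phi_i-r^2(|y_i|^2-\tau)$. Hence
\[
T:=\hat\theta-r^2\hat\tau=\bar\ell+Q,\qquad Q=b\sum_{i<j}g_{ij},\qquad \hat r^2-r^2=T/\hat\tau ,
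\]
where $\bar\ell$ is the average of the $\ell_i$, and $\Var(T)=v$. Put $\eta=\delta+n^{-1/2}$ and $\gamma=\E(\ell_1\xi_1)$. We repeatedly use
\begin{equation}\label{scale}
\sigma_\ell^2\le nv,\quad m\le n^2v,\quad\lambda^2=n^2\delta^2v,\quad
\tr\Lambda^4\le\lambda^2m,\quad\gamma^\top\Lambda\gamma\le\lambda^2\sigma_\ell^2 .
\end{equation}
The last bound follows from $|\gamma|^2=\E(\ell_1\gamma^\top\xi_1)\le\sigma_\ell\lambda^{1/2}|\gamma|$. By Lemma~\ref{l1}, $\Var(\hat\tau)\lesssim\tau^2/n$.

\subsection{Normal approximation and variance estimation}

\begin{lemma}[Oracle approximation]\label{l2}
We have $\sup_t|\PP(T\le t\sqrt v)-\Phi(t)|\lesssim\eta^{2/5}$, $\E T^4\lesssim v^2$, and $\E T^3\ge(4\delta^3-Cn^{-1/2})v^{3/2}$.
\end{lemma}

\begin{proof}
Let $S_j=\sum_{i<j}\xi_i$. Then $T$ is the sum of the martingale differences $\Delta_j=\ell_j/n+bS_j^\top\xi_j$, whose conditional variances are
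\[
c_j=\sigma_\ell^2/n^2+(2b/n)\gamma^\top S_j+b^2S_j^\top\Lambda S_j .
\]
We have $\Var(\gamma^\top S_j)\le n\lambda^2\sigma_\ell^2$ and $\Var(S_j^\top\Lambda S_j)\le nKm^2+2n^2\lambda^2m$. By \eqref{scale}, $\E c_j\lesssim v/n$ and $\Var(c_j)\lesssim\eta^2v^2/n^2$. Thus $\Var(\sum c_j)\lesssim\eta^2v^2$. Applying \eqref{hyp} conditionally gives $\E\Delta_j^4\le K\E c_j^2\lesssim v^2/n^2$. The first two claims now follow from \eqref{hb} and \eqref{burk}.

For the third, let $M_j=\sum_{i<j}\Delta_i$. Then $\E T^3=\sum_j\{\E\Delta_j^3+3\E(M_jc_j)\}$, and direct expansion gives
\[
\E(M_jc_j)=\frac{2b(j-1)}{n^2}|\gamma|^2+\frac{b^2(j-1)}n\E(\ell_1\xi_1^\top\Lambda\xi_1)+b^3(j-1)(j-2)\tr\Lambda^3 .
\]
The first term is nonnegative. Since $|\E(\ell_1\xi_1^\top\Lambda\xi_1)|\lesssim\sigma_\ell m$, the second contributes $O(v^{3/2}n^{-1/2})$ in total, as does $\sum\E|\Delta_j|^3$. The last contributes $b^3n(n-1)(n-2)\tr\Lambda^3\ge4\lambda^3/n^3=4\delta^3v^{3/2}$.
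\end{proof}

\begin{lemma}[Accuracy of the estimates]\label{l3}
We have $\E\{|\hat v-v|1(\hat\tau\ge\tau/2)\}\lesssim\eta v$ and $\hat\lambda-\lambda=O_P(n^{-1/6}\sqrt m)$.
\end{lemma}

\begin{proof}
\proofblock{The estimate $\hat m$.}
Let $g$ be the matrix $(g_{ij})$ with its diagonal set to zero. Among symmetric off-diagonal arrays, $\tilde h$ is the residual of $h$ after orthogonal projection on the $n$-dimensional space of arrays $(a_i+a_j)$. Since $h-g$ lies in that space, $\tilde h$ is also the residual of $g$. The $g_{ij}$, $i<j$, are centred and uncorrelated with variance $m$. Therefore
\begin{equation}\label{proj}
\E\|g-\tilde h\|_F^2=2nm,\qquad\|\tilde h\|_F^2=\|g\|_F^2-\|g-\tilde h\|_F^2 .
\end{equation}
Also $\Var(\|g\|_F^2)\lesssim n^3m^2$ by Lemma~\ref{l1}. Hence $\E|\hat m-m|\lesssim m/\sqrt n$.

\proofblock{The estimate $\hat v$.}
Let $\bar g_i=\sum_{j\ne i}g_{ij}/(n-1)$ and $N=n^{-2}\sum_i(\ell_i+2\bar g_i)^2$. Then $\E N=v+bm$ and
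\[
n^2N=\sum_i\ell_i^2+\frac4{n-1}\sum_{i\ne j}\ell_ig_{ij}+\frac4{(n-1)^2}\Big\{\|g\|_F^2+\sum_{i,j,l\text{ distinct}}g_{ij}g_{il}\Big\}.
\]
Use the decompositions
\[
\ell_ig_{ij}=\gamma^\top\xi_j+(\ell_i\xi_i-\gamma)^\top\xi_j,\qquad
g_{ij}g_{il}=\xi_j^\top\Lambda\xi_l+\xi_j^\top(\xi_i\xi_i^\top-\Lambda)\xi_l .
\]
Each term on the right has mean zero in each of its arguments, so terms with different index sets are uncorrelated. By Lemma~\ref{l1}, the four sums in $n^2N$ have variances at most a constant times
\[
n\sigma_\ell^4,\qquad n^3\lambda^2\sigma_\ell^2+n^2\sigma_\ell^2m,\qquad n^3m^2,\qquad n^4\lambda^2m+n^3m^2 .
\]
Thus $\Var(N)\lesssim\eta^2v^2$ by \eqref{scale}. Next, substituting the decomposition of $h_{ij}$ into $\hat\phi_i$ gives
\[
\hat\ell_i-(\ell_i+2\bar g_i)=-\bar\ell+\frac{2\bar g_i}{n-2}-\frac{2(n-1)}{n-2}Q-\frac T{\hat\tau}(|y_i|^2-\hat\tau).
\]
On $\{\hat\tau\ge\tau/2\}$, the sum over $i$ of the squared right side has expectation $O(nv)$. For the last term this uses Cauchy--Schwarz, $\E T^4\lesssim v^2$ and $\E|y|^8\lesssim\tau^4$. Hence $n^{-2}\sum\hat\ell_i^2$ differs from $N$ by $O(v/\sqrt n)$ in mean on that event. Since $v\ge bm$, the maximum in the definition of $\hat v$ adds at most $b|\hat m-m|$ to the error. This proves the first claim.

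\proofblock{The estimate $\hat\lambda$.}
Assume $m>0$, as otherwise $\hat\lambda=\lambda=0$. By \eqref{proj}, $\hat\lambda=\|g\|/n+O_P(\sqrt{m/n})$. Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'$ is the projection on the eigenvectors of $\Lambda$ with eigenvalue above $n^{-1/3}\sqrt m$. Correspondingly, $\Lambda=\Lambda'+\Lambda''$ and $g=g'+g''$. Then $\tr\Lambda'\le n^{1/3}\sqrt m$, $\|\Lambda''\|\le n^{-1/3}\sqrt m$ and $|\|\Lambda'\|-\lambda|\le n^{-1/3}\sqrt m$.

The matrix $g'/n+\diag(|\xi_i'|^2)/n$ has the same norm as $n^{-1}\sum\xi_i'\xi_i'^\top$. Since $\E|\xi_1'|^4\le K(\tr\Lambda')^2$, both $\|n^{-1}\sum\xi_i'\xi_i'^\top-\Lambda'\|_F$ and $\max_i|\xi_i'|^2/n$ are $O_P(n^{-1/2}\tr\Lambda')$. So $\|g'\|/n=\lambda+O_P(n^{-1/6}\sqrt m)$. Finally, separating closed walks with four distinct indices from the $O(n^3)$ others,
\[
\E\tr(g''^4)\le n^4\tr(\Lambda''^4)+Cn^3m^2\lesssim n^{4-2/3}m^2 .
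\]
Hence $\|g''\|/n=O_P(n^{-1/6}\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(i) We may assume $\eta\le1/4$. By Lemma~\ref{l3}, we have $\hat\tau\ge\tau/2$ and $|\hat v/v-1|\le\sqrt\eta$ outside an event of probability $O(\sqrt\eta)$. When these hold, the studentized statistic equals $T/\sqrt{\hat v}$. Now apply Lemma~\ref{l2} and $\sup_t|\Phi(at)-\Phi(t)|\lesssim|a-1|$ for $1/2\le a\le2$. Consistency of $\hat s$ also follows from Lemma~\ref{l3}.

(ii) Since $\hat\tau/\tau\to_P1$, the question concerns $T/\sqrt v$. Sufficiency is Lemma~\ref{l2}. If $T/\sqrt v\Longrightarrow\N(0,1)$, its bounded fourth moment forces its third moment to zero. Lemma~\ref{l2} then gives $\delta\to0$.

(iii) For Gaussian data, $\Cov(x_iy_j,x_{i'}y_{j'})=1(i=i')\Gamma_{jj'}+B_{ij'}B_{i'j}$. Summing squares gives $m$ in \eqref{gauss}. Since $\theta^2\le p\tr\Sigma_b^2$, we get $p\tr\Gamma^2\le m\le4p\tr\Gamma^2$. For a $p\times q$ matrix $M$,
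\[
\Var(x^\top My)=\tr(M\Gamma M^\top)+\tr\{(MB^\top)^2\}.
\]
The last term is at most $\tr(M\Sigma_bM^\top)$, and it is nonnegative if $M$ has rank one. Thus $\|\Gamma\|\le\lambda\le2\|\Gamma\|$. Up to a constant, $\ell$ equals $(2-r^2)|B^\top x|^2+2(1-r^2)x^\top Be-r^2|e|^2$, which gives $\Var(\ell)$ in \eqref{gauss}. Treating $r^2\le1/2$ and $r^2>1/2$ separately shows $\Var(\ell)\asymp\tr(\Sigma_b\Gamma)+r^4\tr\Gamma^2$. This proves the Gaussian claim.

If $(x,y)=\sum_j\zeta_j(a_j,d_j)$ with independent standardized $\zeta_j$, then $\Lambda$ differs from its Gaussian value by $\sum_j(\E\zeta_j^4-3)(d_j\otimes a_j)(d_j\otimes a_j)^\top$. Since $\sum a_ja_j^\top=I_p$, we have $|a_j|\le1$. The squared Frobenius norm of the difference is therefore at most $C\sum_{i,j}(d_i^\top d_j)^2=C\tr\Gamma^2$. So $\lambda^2\lesssim\tr\Gamma^2$, and $m\gtrsim p\tr\Gamma^2$ for $p\ge C$. Now use $\delta^2\le\min(1,\lambda^2/m)$.
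\end{proof}

\subsection{Uniform inference and the minimax rate}

\begin{proof}[Proof of Theorem~\ref{t2}]
It suffices to consider sequences of laws along which $\delta$ converges and $\omega_n\delta\to\pi\in[0,\infty]$. By Lemma~\ref{l3} and \eqref{scale},
\[
\hat\pi:=\frac{\omega_n\hat\lambda}{n\sqrt v}=\omega_n\delta+o_P(1),\qquad
\frac{\hat r^2+\hat\varepsilon U-r^2}{\hat s_*}=\frac{T/\sqrt v+\hat\pi U}{(\hat v/v+\hat\pi^2)^{1/2}} .
\]
If $\pi<\infty$, then $\delta\to0$. So $\hat v/v\to_P1$ and $T/\sqrt v\Longrightarrow\N(0,1)$, independently of $U$, and the ratio tends to $\N(0,1)$. If $\pi=\infty$, then $T/\sqrt v$ and $\hat v/v$ are $O_P(1)$, so the ratio is $U+o_P(1)$. With $U$ omitted, the limit is $\N\{0,(1+\pi^2)^{-1}\}$ in both cases. This gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
On $\mathcal G_n$, the bounds in the proof of Theorem~\ref{t1}(iii) give $s^2\lesssim(n+p)/(n^2k)$ and $\lambda/\tau\le2/\sqrt k$. Also $\hat r^2-r^2=O_P(s)$, $\hat s=O_P(s)$ and $\hat\varepsilon=O_P\{s+\omega_n/(n\sqrt k)\}$. This proves the upper bounds.

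For the lower bound, let $d=\lceil2k-1\rceil$, so that $k\le d\le\min(2k,q)$. We set all but the first $d$ responses to zero. Let $a\in(0,1/4)$ be a small constant.

\proofblock{The case $p\le n$.}
Let the first response be $k^{1/4}\{\rho x^{(1)}+(1-\rho^2)^{1/2}\zeta\}$, where $x^{(1)}$ is the first predictor. Let $\zeta$ and the other $d-1$ responses be standard normal, independent of each other and of $x$. With $j=d-1\ge2(k-1)$,
\[
(\tr\Gamma)^2-k\tr\Gamma^2=j(j+2\sqrt k-k)-k(k-1)\ge0,
\]
so the model is in $\mathcal G_n$. Let $P_0$ and $P_1$ be the laws of the sample for $\rho=1/2$ and $\rho=1/2+a/\sqrt n$. Their Kullback--Leibler divergence is $O(a^2)$. Since $\tau\le3k$, their values of $r^2$ differ by at least $a/(3\sqrt{nk})\ge a\epsilon_n/6$.

\proofblock{The case $p>n$.}
Put $u=a\min\{1,\sqrt{p/d}/n\}\asymp a\epsilon_n$. Under $P_0$, let $B=0$ and $\Sigma_e=I_d$. Under the mixture $P_1$, let $\Sigma_e=(1-u)I_d$ and let $B$ have independent $\N(0,u/p)$ entries. Given $X$, the $d$ response columns are then independent $\N(0,I_n+uM)$, where $M=XX^\top/p-I_n\succeq-I_n$. Since $t-\log(1+t)\le t^2$ for $t\ge-1/2$, the divergence of $P_1$ from $P_0$ is at most
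\[
\tfrac12du^2\,\E\|M\|_F^2=\frac{du^2n(n+1)}{2p}\le a^2 .
\]
Under the prior, $\E\|\Gamma-I_d\|_F^2=u^2d(d+1)/p\le2d/n^2$ and $\|B\|_F^2=ud\{1+o_P(1)\}$. Thus $r^2=u\{1+o_P(1)\}$, and the effective number of responses is $d\{1+o_P(1)\}$. Either $k=1$ or $k\le3d/4$, so the prior gives $\mathcal G_n$ probability tending to one.

\proofblock{Conclusion.}
In both cases, Pinsker's inequality bounds the total variation distance by $Ca$. Under $P_0$, with probability at least $1-2\alpha-Ca-o(1)$, the interval $\mathcal J_n$ therefore contains both the true value and a point at distance $\gtrsim a\epsilon_n$ from it. Take $a$ small. An estimator with error $o_P(\epsilon_n)$ would yield an interval contradicting this bound.
\end{proof}

\section{Proof of Theorem~\ref{t4}}

Let $\Omega$ be the covariance of the stacked rows of $Y$. Its blocks are $\Omega_{ij}=J_{ij}\Sigma_b$ for $i\ne j$, and $\Omega_{ii}=\Gamma_i:=t_i\Sigma_b+\Sigma_i$. Put $\beta=\tr\Sigma_b^2$, $\gamma_i=\tr(\Sigma_b\Gamma_i)$, $\Xi=G-\E G$, and $\Omega[P]=\sum_{ij}P_{ij}\Omega_{ij}$. Isserlis' formula gives
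\begin{equation}\label{iss}
\E(\Xi_{ij}\Xi_{i'j'})=\tr(\Omega_{ii'}\Omega_{jj'})+\tr(\Omega_{ij'}\Omega_{ji'}).
\end{equation}
For symmetric $P$, it follows that
\begin{align}
\Var\tr(PG)&=2\beta\tr\{(PH)^2\}+4\sum_i(PHP)_{ii}\tr(\Sigma_b\Sigma_i)+2\sum_{ij}P_{ij}^2\tr(\Sigma_i\Sigma_j)\label{vform}\\
&=2\beta\tr\{(PJ)^2\}+4\sum_i(PJP)_{ii}\gamma_i+2\sum_{ij}P_{ij}^2\tr(\Gamma_i\Gamma_j).\label{vform2}
\end{align}
In particular $\Var\tr(PG)\lesssim F\|P\|_F^2$, so $\Var(\hat\theta)\lesssim F/D$ and $\Var(\hat\tau)\lesssim F/n$. By \eqref{design},
\[
\|J\|^2\asymp D/n\lesssim1,\qquad\|A_\rho\|^2\lesssim1/(nD)\quad(0\le\rho\le1).
\]

\begin{lemma}[Quadratic functions of the residuals]\label{l4}
Let $P,P',W$ be deterministic symmetric matrices.
\begin{enumerate}[(a)]
\item $\tr(PRP'R)=\tr(\Omega[P]\Omega[P'])+O_P(n^{3/2}F\|P\|\|P'\|)$.
\item If $W$ has nonnegative entries and row sums at most one, then $\Var(\sum W_{ij}\Xi_{ij}^2)\lesssim nF^2$.
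\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega\preceq\diag(\Theta_1,\ldots,\Theta_n)$ with $\Theta_i=\|H\|\Sigma_b+\Sigma_i$. Also $\E|\Theta_i^{1/2}y_j|^2\lesssim F$ and $\E\Xi_{ij}^2\lesssim F$. If a polynomial $f$ of $\Xi$ has symmetric gradient matrix $N$, its gradient in $y_i$ is $2\sum_jN_{ij}y_j$. The Poincar\'e inequality gives
\begin{equation}\label{poin}
\Var f\le4\sum_i\E\Big|\sum_jN_{ij}\Theta_i^{1/2}y_j\Big|^2 .
\end{equation}
For (b), $N_{ij}=2W_{ij}\Xi_{ij}$. By Jensen's inequality and \eqref{sos}, each summand in \eqref{poin} is $O(F^2)$.

For (a), assume $\|P\|=\|P'\|=1$ and take $f=\tr(P\Xi P'\Xi)$, so that $N=P\Xi P'+P'\Xi P$. Cauchy--Schwarz in $j$ and \eqref{sos} give $\Var f\lesssim nF\,\E\|N\|_F^2\lesssim n^3F^2$. By \eqref{iss},
\[
\E f=\tr(\Omega[P]\Omega[P'])+\tfrac12\Cov\{\tr(PG),\tr(P'G)\},
\]
and the last term is $O(nF)$. Finally, $R-\Xi=-\diag(\Xi_{ii})-(\hat\theta-\theta)J$ has Frobenius norm $O_P(\sqrt{nF})$, while $\|\Xi\|_F=O_P(n\sqrt F)$. Replacing $\Xi$ by $R$ thus changes $f$ by $O_P(n^{3/2}F)$.
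\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
\proofblock{Part (i).}
The centred variable $\hat\tau(\hat r^2-r^2)=\tr(A_{r^2}G)$ is a Gaussian quadratic form. Its matrix has squared Frobenius norm $V/2$, and squared operator norm at most $\|A_{r^2}\|^2\|\Omega\|^2\lesssim F/(nD)=o(V)$. This proves normality. Put $d_i=\tr\Sigma_i-\tr\bar\Sigma$. By \eqref{vform},
\begin{equation}\label{tau}
\Var(\hat\tau)+\frac{|d|^2}{n^2}\lesssim\frac{\tau^2}n+\frac1{n^2}\sum_i(\tr\Sigma_i)^2=o(\tau^2),
\end{equation}
so $\hat\tau/\tau\to_P1$.

\proofblock{The first three terms of \eqref{vhat}.}
Since $\Omega[J]=D\Sigma_b$, Lemma~\ref{l4}(a) gives, for deterministic $a_i$,
\begin{equation}\label{bg}
\hat\beta-\beta=O_P\Big(\frac{\sqrt nF}D\Big),\qquad
\sum_ia_i(\hat\gamma_i-\gamma_i)=O_P\Big(\frac{nF}{\sqrt D}\max_i|a_i|\Big).
\end{equation}
For $A=A_\rho$, we have $|\tr\{(AJ)^2\}|\lesssim1/n$, $|(AJA)_{ii}|\lesssim n^{-3/2}D^{-1/2}$ and $\sum J_{ij}^4/D^2\lesssim1/n$. The weights $W_{ij}=J_{ij}^2/D^2$ have row sums $O\{1/(nD)\}$, and $\E\Xi_{ij}^2=\tr(\Gamma_i\Gamma_j)+J_{ij}^2\beta$ for $i\ne j$. Moreover,
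\[
\sum W_{ij}(R_{ij}-\Xi_{ij})^2=O_P\{F/(nD)\},\qquad\sum W_{ij}\Xi_{ij}^2=O_P(F/D).
\]
Combine these facts with Lemma~\ref{l4}(b), \eqref{bg} and \eqref{vform2}. With $\tilde A$ replaced by $A_\rho$, the first three terms of \eqref{vhat} add up to
\begin{equation}\label{three}
V(\rho)-\rho^2\Psi/n^2+O_P\{F/(\sqrt nD)\},
\end{equation}
where $\Psi=2\sum\tr\Gamma_i^2$. The error is $o_P(V)$. It is a quadratic polynomial in $\rho$, so the bound is uniform on $[0,1]$ and applies at $\rho=\tilde r^2$.

Put $V_+(\rho)=V(\rho)+\rho^2|d|^2/n^2$. By \eqref{tau}, the functions $V(\rho)^{1/2}$ and $V_+(\rho)^{1/2}$ have Lipschitz constants $o(\tau)$. By (i), $\tilde r^2-r^2=O_P(\sqrt V/\tau)$. Therefore
\begin{equation}\label{lip}
V(\tilde r^2)/V\to_P1,\qquad V_+(\tilde r^2)/V_+\to_P1 .
\end{equation}

\proofblock{Part (ii).}
Put $F'=nF/D\gtrsim F$. Let $a\in\mathbb R^n$ be deterministic, and let $u$ be random with $|u|^2=O_P(F')$. Lemma~\ref{l4}(b) with $W=I_n$, the bound $\Var(\sum a_i\Xi_{ii})\lesssim F|a|^2$ and Cauchy--Schwarz give
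\begin{equation}\label{diag}
\sum_i(\Xi_{ii}+a_i+u_i)^2=\Psi+|a|^2+O_P(\sqrt nF'+\sqrt{F'}|a|).
\end{equation}
Take $a=d$ and $u_i=-(\hat\tau-\tau)-(\hat\theta-\theta)(t_i-1)$, so that the left side is $\hat\Psi_+$. Since $F'/n^{3/2}=o(V)$, multiplying the error by $\tilde r^4/n^2$ gives $o_P\{V+V_+(\tilde r^2)\}$. Now (ii) follows from \eqref{three} and \eqref{lip}.

\proofblock{Part (iii).}
Here $F'/n\lesssim V$, so it suffices to show $\hat\Psi_{\rm sc}-\Psi=o_P(nF')$. Put $\sigma=\tr\bar\Sigma$, $f=2\tr\bar\Sigma^2$, $L=\sum\nu_i^2=O(n)$ and $\Pi=2\sum(2t_i\gamma_i-t_i^2\beta)$. Then $\Psi=\Pi+fL$ and $f\le2\min(\sigma^2,F)$. By \eqref{bg}, Lemma~\ref{l4}(a) and $\Omega[A_1]=-\bar\Sigma$,
\[
\hat\Pi-\Pi=O_P(\sqrt nF'),\qquad\hat f-f=O_P(F'/\sqrt n),\qquad\hat\tau-\hat\theta-\sigma=O_P(\sqrt{F'/n}).
\]
By \eqref{diag} with $a_i=\nu_i\sigma$ and $u_i=-(\hat\theta-\theta)t_i$, the expression in braces in $\hat\Psi_{\rm sc}$ equals
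\[
(f+\sigma^2)L+O_P(\sqrt nF'+\sqrt{nF'}\,\sigma).
\]
Pass to a subsequence on which either $\sigma^2=o(F')$ or $\sigma^2\gtrsim F'$. In the first case, this expression and $fL$ are both $o_P(nF')$, and the fraction multiplying it lies in $[0,1]$. In the second case, the expression is $(f+\sigma^2)\{L+o_P(n)\}$ and the fraction is $\hat f\{1+o_P(1)\}/(f+\sigma^2)$. Their product is $fL+o_P(nF')$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{t5} and~\ref{t6}}

Rescale so that $\tr\Sigma=1$. Then $\|\Sigma\|\lesssim1/p$ and $\tr\Sigma^2\asymp1/p$. With $a=n^{-1}\sum|x_i|^2$, we have $H=XX^\top/a$ and $\Sigma_b=a\Sigma_{b0}$. Put $\varsigma^2=\Var(|x_1|^2)\lesssim1/p$, so that $a-1=O_P(1/n)$. Write $A=A_{r^2}$ and $\tau_0=\tr\Gamma_0$.

\subsection{Design bounds}

\begin{lemma}[The conditional variance]\label{l5}
Condition \eqref{design} holds with probability tending to one, and $D/(n^2\tr\Sigma^2)\to_P1$. Moreover,
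\begin{equation}\label{exp}
\frac{DV}2=\beta D\tr\{(AH)^2\}+2\tr(\Sigma_b\bar\Sigma)D\tr(AHA)+\tr\bar\Sigma^2+\frac{r^4D}{n^2}\sum_i\tr\Sigma_i^2+O_P\Big(\frac F{\sqrt n}\Big).
\end{equation}
Every subsequence has a further subsequence along which $D\tr\{(AH)^2\}$ and $D\tr(AHA)$ converge in probability to constants, the first being at least $c>0$.
\end{lemma}

\begin{proof}
For a unit vector $u$, the vector $Z^\top u$ has independent, standardized, sub-Gaussian coordinates. Apply \eqref{hw} to $u^\top Z\Sigma Z^\top u$ over a $1/4$-net of size $9^n$, and to each $|x_i|^2$. With probability tending to one, $\|H-I_n\|\lesssim\sqrt{n/p}$ and $\max_i|t_i-1|=o(1)$. In particular, $\|J\|^2\lesssim n/p$.

We have $\E(x_1^\top x_2)^4\lesssim p^{-2}$ and
\[
\Cov\{(x_1^\top x_2)^2,(x_1^\top x_3)^2\}=\Var(x_1^\top\Sigma x_1)\lesssim p^{-3}.
\]
For deterministic $c_{ij}\in[0,1]$, Chebyshev's inequality therefore gives
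\[
\sum_{i\ne j}c_{ij}(x_i^\top x_j)^2=\tr(\Sigma^2)\Big\{\sum_{i\ne j}c_{ij}+O_P(n)\Big\}.
\]
Taking $c_{ij}=1$ gives the claim about $D$, and hence \eqref{design}. Taking $c_{ij}$ proportional to $\tr(\Sigma_i\Sigma_j)$ gives $\sum J_{ij}^2\tr(\Sigma_i\Sigma_j)=D\{\tr\bar\Sigma^2+O_P(F/n)\}$.

Given the unordered rows of $X$, the numbers $(AHA)_{ii}=O\{1/(nD)\}$ appear in uniformly random order. The variance formula for a permutation sum gives
\[
\sum_i(AHA)_{ii}\tr(\Sigma_b\Sigma_i)=\tr(\Sigma_b\bar\Sigma)\tr(AHA)+O_P\{F/(\sqrt nD)\}.
\]
Substitution in \eqref{vform} proves \eqref{exp}.

If $p/n\to\infty$, then $\|H-I_n\|\to_P0$ and $D\|A\|_F^2\to_P1$, so both limits equal one. Otherwise, take a subsequence along which $p/n$, $r_0^2$ and the spectral distribution of $p\Sigma$ converge. Put $\kappa_j=\lim n^{j-1}\tr\Sigma^j$. The spectral distribution of $H$ converges to the law with free cumulants $\kappa_j$ \citep[Theorem~4.1 and its moment formula]{bs}. Since $\|H\|$ is bounded, $n^{-1}\tr H^j\to_P\mu_j$, where
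\[
\mu_2=1+\kappa_2,\qquad\mu_3=1+3\kappa_2+\kappa_3,\qquad\mu_4=1+6\kappa_2+2\kappa_2^2+4\kappa_3+\kappa_4 .
\]
Also $D/n\to_P\kappa_2>0$ and $\|DA-(H-tI_n)\|\to_P0$, where $t=1+\kappa_2\lim r_0^2$. Both limits therefore exist. The first is
\[
\frac{\mu_4-2t\mu_3+t^2\mu_2}{\kappa_2}\ge\frac{\mu_2\mu_4-\mu_3^2}{\kappa_2\mu_2}\ge\frac1{\mu_2}.
\]
The last step uses the identity
\[
\mu_2\mu_4-\mu_3^2=\kappa_2+\kappa_2^3+(2\kappa_3-\kappa_2^2)+(\kappa_4-2\kappa_2\kappa_3+\kappa_2^3)+(\kappa_2\kappa_4-\kappa_3^2).
\]
Each bracket is nonnegative, because $\kappa_3\ge\kappa_2^2$ and $\kappa_2\kappa_4\ge\kappa_3^2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Studentization and its limits}

\begin{proof}[Proof of Theorem~\ref{t5}]
The assumptions of (ii) imply the two growth conditions in (i), and also $F=O_P(\tr\Gamma_0^2)$. By Lemma~\ref{l5}, along subsequences $V/v_n\to_P1$ for deterministic $v_n\gtrsim p\tr(\Gamma_0^2)/n^2$. Hence Theorem~\ref{t4} applies conditionally on $X$. In particular, $\tau_0(\hat r^2-r^2)/\sqrt{v_n}$ is asymptotically standard normal and asymptotically independent of $X$. Direct subtraction gives
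\[
r^2-r_0^2=r_0^2(1-r_0^2)(a-1)\{1+o_P(1)\}.
\]
Put $s_0^2=v_n/\tau_0^2+r_0^4(1-r_0^2)^2\varsigma^2/n$.

Suppose that the entries of $Z$ satisfy \eqref{hyp}. By Lemma~\ref{l1}(a), $|x_1|^2$ is either constant or has bounded kurtosis. If it is constant, then $a=1$ and all $t_i=1$. Otherwise $\sqrt n(a-1)/\varsigma\Longrightarrow\N(0,1)$ and $\sum(t_i-1)^2/(n\varsigma^2)\to_P1$. In either case $(\hat r^2-r_0^2)/s_0\Longrightarrow\N(0,1)$. Since $\tilde r^2-r_0^2=O_P(s_0)$, the second term of $\hat s_\circ^2$ equals that of $s_0^2$ up to $o_P(s_0^2)$.

If instead $q=o(n)$, then $v_n/\tau_0^2\gtrsim p/(n^2q)\gg1/(np)$. Then $r^2-r_0^2$ and both second terms are negligible, and the same conclusions hold. Parts (ii) and (iii) of Theorem~\ref{t4} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
Let $P_1,\ldots,P_n$ be independent, uniformly distributed orthogonal projections of rank $j=\lfloor q/2\rfloor$ in $\mathbb R^q$. Put $\pi=j/q\in[1/3,1/2]$, and consider two priors on $\mathcal S$:
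\[
\Sigma_i^{(1)}=I_q+P_i,\qquad\Sigma_i^{(0)}=\{1+(P_i)_{11}\}I_q .
\]
For every $u\in\mathbb R^q$, $u^\top P_iu$ has the same law as $|u|^2(P_i)_{11}$. The noise vectors therefore have the same characteristic function under the two priors, and \emph{the marginal laws of $(X,Y)$ coincide}.

The variable $(P_i)_{11}$ is Beta$\{j/2,(q-j)/2\}$. It has mean $\pi$, variance $\chi=2\pi(1-\pi)/(q+2)$ and bounded kurtosis. Under both priors, $\|\bar\Sigma-(1+\pi)I_q\|_F^2=O_P(q/n)$ and $r^2=(2+\pi)^{-1}+o_P(1)$. Up to $o_P(q)$, the average $n^{-1}\sum\tr\Sigma_i^2$ equals $q(1+3\pi)$ under prior~1 and $q\{(1+\pi)^2+\chi\}$ under prior~0. The difference between these values is
\[
q\{\pi(1-\pi)-\chi\}=q^2\chi/2\asymp q .
\]
By \eqref{exp}, there is a function $v(X)\asymp q/n$ of the design alone such that
\[
V=v(X)+o_P(q/n)\ \text{ under prior 1},\qquad
V=v(X)-\frac{r^4q^2\chi}n+o_P(q/n)\ \text{ under prior 0}.
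\]
Under prior~0, the law of large numbers also gives $V_+-V=r^4q^2\chi/n+o_P(q/n)$. So under prior~0, $V_+=v(X)\{1+o_P(1)\}$ and $V_+\ge(1+c)V$ with probability tending to one.

The hypothesis on $\tilde V$ holds along every sequence, and hence uniformly over $\mathcal S$. Thus $\tilde V\ge\{1-o_P(1)\}v(X)$ under prior~1. This statement involves only the data, so it also holds under prior~0. Both conclusions of the theorem therefore hold under prior~0. By Fubini's theorem, they hold along some deterministic sequence in its support.
\end{proof}

\end{document}
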